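\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}

\title{Negative energy enhancement in ${\cal N}=4$ supersymmetric Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the vacuum energy of $SU(N)$ ${\cal N}=4$ supersymmetric Yang-Mills theory on a slab between a half-BPS boundary and its mirror image. For a family of such boundaries, the scalars condense into a fuzzy sphere. At weak coupling, the energy density is negative and exceeds its value on a circle of the same size by a factor of order $N/g^2$. This realizes, in a microscopic four-dimensional CFT, the unbounded enhancement found by May, Simidzija and Van Raamsdonk in a bottom-up holographic model. Using a sharp isoperimetric inequality for matrices, we prove that the condensate is the global minimum of the classical energy, and that Nahm poles give the lowest classical energy among boundaries and interfaces built from D5- and NS5-branes. A weaker bound holds for any classically stable interfaces. Our examples violate a conjectured bound on the Casimir energy in terms of the displacement operator by an arbitrarily large factor. At strong coupling, a layer bounded by D5-branes reproduces the bottom-up result, including its coefficient, and has a parametrically high transition temperature that we find in closed form.}

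\begin{document}

\maketitle
\parskip=10pt

\section{Introduction and motivation}

Consider a four-dimensional CFT on a slab $0<z<w$. In a state with the $2+1$ dimensional Poincar\'e symmetry of the slab, the stress tensor is fixed by a single number $F$,
\be
\label{Tform}
T_{\mu\nu} = \frac{F}{w^4}\,\eta_{\mu\nu}\,, \qquad T_{zz} = -\frac{3F}{w^4}\,.
\ee
For $F>0$, the energy density and the null energy across the slab are negative. A natural reference value is $F_\beta$, obtained by identifying the two sides with antiperiodic conditions for fermions. This is of the order of the number of degrees of freedom.

May, Simidzija and Van Raamsdonk \cite{MSV} found that $F/F_\beta$ can be arbitrarily large in a holographic model where the slab is joined to a CFT with fewer degrees of freedom. The interface is modelled by a thin bulk wall, and the effect appears when its tension is tuned towards a critical value. Since the tension is a free parameter, this does not show that the effect occurs in any actual CFT. The authors asked whether it does, suggesting ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory with two mutually non-supersymmetric half-BPS defects as a test case. They also asked whether $F$ is bounded once the CFTs are fixed, and how large it can be.

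In this paper, we answer these questions for ${\cal N}=4$ SYM theory at leading order in the coupling.

\subsubsection*{Enhanced negative energies}

We use a family of superconformal boundary conditions of Gaiotto and Witten \cite{GW1}, labelled by a parameter $u\in[0,1]$ that interpolates between NS5-type and D5-type conditions. We place one such boundary at $z=0$ and its mirror image at $z=w$. For gauge group $SU(N)$ and $g\to0$ at fixed $N$ and $u>0$, our main result is
\be
\label{main}
F = \frac{N(N^2-1)}{12\,g^2}\,\ell(u)^4 + O(g^0)\,, \qquad
\ell(u) = 2\int_1^{(1-u^2)^{-1/4}} \frac{dy}{\sqrt{y^4-1}}\,.
\ee
The function $\ell$ increases from $\ell\approx u$ at small $u$ to
\be
\ell(1) = \varpi \equiv \frac{\Gamma(1/4)^2}{2\sqrt{2\pi}} \approx 2.622\,,
\ee
where at $u=1$ we take the principal Nahm pole. At weak coupling $F_\beta = \pi^2(N^2-1)/6$, so
\be
\label{ratio}
\frac{F}{F_\beta} \approx \frac{N\,\ell(u)^4}{2\pi^2 g^2}\,.
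\ee
This is unbounded even at fixed central charge, for example with $N=2$.

The large energy comes from a scalar condensate. We prove that this condensate minimizes the classical energy over all field configurations, with no symmetry assumed, and that it has no bosonic zero modes. The step from there to (\ref{main}) is the ordinary loop expansion.

\subsubsection*{Upper bounds}

The same method bounds the classical value of $F$ for other choices of boundary physics. For any two boundaries or interfaces of D5/NS5 type with a Lagrangian description, we show that
\be
\label{sharp}
F_{\rm cl} \le \frac{\varpi^4}{12}\,\frac{N(N^2-1)}{g^2}\,,
\ee
whatever the ranks and couplings outside the slab. Principal Nahm poles give equality. Without any supersymmetry, assuming only that each interface is classically stable by itself, we show that $F_{\rm cl}\le C N^6/g^2$ for a numerical constant $C$.

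\subsubsection*{A counterexample to the holographic Casimir bound}

Miao has conjectured \cite{Miao1,Miao2} that for a CFT between two identical boundaries, $F$ is bounded by a universal multiple of the norm $C_D$ of the displacement operator. In four dimensions the conjecture reads
\be
\label{miao}
\frac{F}{C_D} \le \frac{\pi^2\varpi^4}{240} \approx 1.94\,,
\ee
with equality approached by an end-of-the-world brane of near-critical tension. It would imply that a large $F$ can always be detected from the properties of a single boundary. For our boundaries with $0<u<1$, $C_D$ stays finite as $g\to0$ while $F$ diverges. Thus (\ref{miao}) fails, and no change of the constant can repair it.

\subsubsection*{Strong coupling and transition temperatures}

We also consider a $U(N+k)$ layer inside the $U(N)$ theory at large 't Hooft coupling $\lambda=g^2N$. For $(\lambda N)^{1/3}\ll k\ll N$, a probe D5-brane gives a static state with $F\gg F_\beta$. Its energy agrees with the formula of \cite{MSV}, with the small parameter of that paper now determined to be $e=\lambda/(6\pi^2kN)$. The brane disconnects at a temperature $T_c\approx 1.61\,(\pi k/\sqrt\lambda)^{1/2}/w$, an example of the high transition temperatures anticipated in \cite{MSV}.

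\subsubsection*{Related work}

Slabs of ${\cal N}=4$ SYM theory with oppositely oriented boundaries were proposed in \cite{MVR} as a route to traversable wormholes. Swingle and Van Raamsdonk \cite{SV} gave numerical evidence for unbounded uniform negative energy with a free Dirac field, in states that are neither static nor Poincar\'e invariant.

The closest field theory results concern scalar models whose order parameter is forced to diverge at the boundary. Their mean-field Casimir amplitude is inversely proportional to the quartic coupling \cite{Krech}, and Miao \cite{Miao3} recently showed that their classical action agrees with that of a near-critical end-of-the-world brane. In four dimensions these models are conformal only classically, and they saturate (\ref{miao}). Our $u=1$ solution has the same profile, and is the Yang-Mills limit of the double funnel of Constable, Myers and Tafjord \cite{CMT}. For $u<1$, the condensate forms spontaneously, by a version of the Myers effect \cite{Myers}.

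The probe brane solutions that we use were constructed by Davis and Kim \cite{DK}, who studied their phase diagram numerically. We add the analytic large-flux limit and the comparison with \cite{MSV}.

\subsubsection*{Outline}

Section 2 defines the field theory. Section 3 proves the matrix inequality on which our bounds rest. In section 4, we derive (\ref{main}) and (\ref{sharp}) and compare with (\ref{miao}). Section 5 treats the layer at strong coupling, and section 6 is a discussion. The bound for general interfaces is proved in appendix A.

\section{Field theory setup}

We take the six scalars $\phi_I$ to be traceless Hermitian $N\times N$ matrices, $N\ge2$, with bosonic Lagrangian
\be
{\cal L} = -\frac{1}{g^2}\,\tr\Big(\tfrac12 F_{ab}F^{ab} + D_a\phi_I D^a\phi_I - \tfrac12[\phi_I,\phi_J][\phi_I,\phi_J]\Big)\,.
\ee
We write $\|M\|^2=\tr\,M^\dagger M$, summed over components when $M$ is a collection of matrices. The potential is
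\be
V = \sum_{I<J}\|[\phi_I,\phi_J]\|^2\,.
\ee
Splitting the scalars into triplets $X_i$ and $Y_i$, we define
\be
B_i = -\tfrac{i}{2}\epsilon_{ijk}[X_j,X_k]\,, \qquad W = -i\,\tr\,X_1[X_2,X_3]\,.
\ee
These satisfy
\be
\label{dW}
\delta W = \tr\,B_i\,\delta X_i\,, \qquad \|B\|^2\le V\,.
\ee
Let $J_i$ generate the $N$-dimensional irreducible representation of $su(2)$, with $[J_1,J_2]=iJ_3$. For $X_i=fJ_i$, we have
\be
B_i=f^2J_i\,, \qquad W=K_Nf^3\,, \qquad K_N\equiv\tr\,J_3^2=\frac{N(N^2-1)}{12}\,.
\ee

\subsection{Boundary conditions}

It is shown in section 2.1 of \cite{GW1} that on the half-space $z>0$ the conditions
\be
\label{bc}
Y_i=0\,, \qquad D_zX_i+uB_i=0\,, \qquad \epsilon_{\lambda\mu\nu}F^{z\lambda}+\gamma F_{\mu\nu}=0\,, \qquad u^2=\frac{\gamma^2}{1+\gamma^2}\,,
\ee
together with suitable conditions on the fermions, preserve the superconformal group $OSp(4|4)$. They describe D3-branes ending on a $(1,q)$ fivebrane \cite{GW2,Witten}. The condition on the gauge field comes from a boundary Chern-Simons term of level $q$, with $|\gamma|=g^2|q|/4\pi$ when the bulk $\theta$ angle vanishes. Our weak coupling limit therefore holds $g^2q$ fixed. The condition on $X$ comes from a boundary energy $-2uW/g^2$.

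At $u=1$, the gauge field obeys Dirichlet conditions and $X$ may have a Nahm pole. The principal pole, $X_i\sim J_i/z$, describes D3-branes ending on a single D5-brane.

At $z=w$ we impose the same conditions with respect to the inward normal, so that $D_zX_i-uB_i=0$. Each boundary is half-BPS, but for $u>0$ the pair breaks supersymmetry. The signs of the two Chern-Simons levels will play no role.

\subsection{The energy}

For static fields depending only on $z$, the classical energy per unit area $E$ is given by
\be
\label{energy}
g^2E = \int_0^w dz\,\big(\|\phi'\|^2+V\big) - 2uW(0) - 2uW(w)\,,
\ee
where $\phi'=D_z\phi$. When there are poles, we place the ends at $z=\epsilon$ and $z=w-\epsilon$ and take $\epsilon\to0$.

For a general configuration, the energy also contains field strengths and derivatives along the other directions. These terms are non-negative, and the Chern-Simons terms contribute no energy. A lower bound on (\ref{energy}), applied to each line crossing the slab, is therefore a lower bound for all configurations.

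The pressure is $T_{zz}=-dE/dw$, so the vacuum energy is $E=-F/w^3$. We define $F_{\rm cl}$ in the same way from the infimum of the classical energy.

\section{An isoperimetric inequality for matrices}

To bound (\ref{energy}), we need to know how large $W$ can be for given $V$. We will show that any three Hermitian $N\times N$ matrices satisfy
\be
\label{iso}
\|B\|^2 \ge 3K_N^{-1/3}\,|W|^{4/3}\,.
\ee
For traceless matrices with $W\ne0$, equality holds only when $X_i=fJ_i$ up to a unitary change of basis.

If the matrices are thought of as a fuzzy surface, $\|B\|$ measures its area and $W$ the enclosed volume. The inequality is equivalent to the statement that the irreducible fuzzy sphere is the global minimum of the Myers potential \cite{Myers}. This is usually inferred by comparing $su(2)$ representations, and we do not know of an earlier proof for arbitrary matrices. The constant $K_N$ enters in a similar way in Henrici's bound on the departure of a matrix from normality \cite{Henrici}.

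\subsection{Derivation}

We may assume $W>0$, since $X\to-X$ reverses the sign of $W$ and preserves $B$. Choose a basis in which $X_3={\rm diag}(x_1,\dots,x_N)$, with gaps $\delta_n=x_n-x_{n+1}\ge0$. In terms of $Z=X_1+iX_2$,
\be
B_3=\tfrac12[Z,Z^\dagger]\,, \qquad B_1+iB_2=[X_3,Z]\,.
\ee
Consider the partial traces
\be
\label{Phi}
\Phi_n = \sum_{a\le n}(B_3)_{aa} = \frac12\sum_{a\le n<b}\big(|Z_{ab}|^2-|Z_{ba}|^2\big)\,, \qquad \Phi_0=\Phi_N=0\,,
\ee
and their positive parts $P_n=\max(\Phi_n,0)$. Summation by parts gives $W=\tr\,X_3B_3=\sum_n\delta_n\Phi_n\le\sum_n\delta_nP_n$. By the Cauchy-Schwarz inequality,
\be
\label{step1}
W^2 \le \Big(\sum_n\delta_n^2P_n\Big)\Big(\sum_nP_n\Big)\,.
\ee

Since the gaps are non-negative, $\sum_{a\le n<b}\delta_n^2\le(x_a-x_b)^2$. Using (\ref{Phi}), the first factor in (\ref{step1}) obeys
\be
\label{step2}
\sum_n\delta_n^2P_n \le \frac12\sum_{a<b}|Z_{ab}|^2(x_a-x_b)^2 \le \frac12\|[X_3,Z]\|^2 = \frac{\|B_1\|^2+\|B_2\|^2}{2}\,.
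\ee
For the second factor, we sum by parts again and use $|P_a-P_{a-1}|\le|(B_3)_{aa}|$:
\be
\label{step3}
\sum_nP_n = \sum_{a=1}^N\Big(\frac{N+1}{2}-a\Big)(P_a-P_{a-1}) \le \sqrt{K_N}\,\Big(\sum_a(B_3)_{aa}^2\Big)^{1/2} \le \sqrt{K_N}\,\|B_3\|\,.
\ee
Combining these with the inequality between geometric and arithmetic means,
\be
\label{step4}
W^4 \le K_N\Big(\frac{\|B_1\|^2+\|B_2\|^2}{2}\Big)^2\|B_3\|^2 \le K_N\Big(\frac{\|B\|^2}{3}\Big)^3\,,
\ee
which is (\ref{iso}).

\subsection{The case of equality}

Suppose that $W>0$ and every step is an equality. From (\ref{step3}), $B_3$ is diagonal and $P_n=\frac12f^2n(N-n)$ for some $f>0$. From (\ref{step1}), all gaps then have the same value $\delta>0$. From (\ref{step2}), the only nonzero off-diagonal entries of $Z$ are $Z_{n,n+1}$, so $|Z_{n,n+1}|^2=f^2n(N-n)$.

The vanishing of $(B_3)_{n,n+1}$ now forces the diagonal entries of $Z$ to be equal, and hence zero if $Z$ is traceless. After a change of phases of the basis vectors, we have $X_1=fJ_1$, $X_2=fJ_2$ and $X_3=\delta J_3$. Equality in the last step of (\ref{step4}) gives $\delta=f$.

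\section{Vacuum energies at weak coupling}

\subsection{The condensate}

We first consider configurations
\be
\label{sol}
X_i=f(z)J_i\,, \qquad Y_i=0\,, \qquad A_a=0\,.
\ee
The field equations reduce to $f''=2f^3$. A positive solution with its minimum $f_0$ at $z=w/2$ satisfies
\be
\label{feq}
f'^2=f^4-f_0^4\,.
\ee
The boundary conditions require $|f'|=uf^2$ at the ends, so the boundary value is $f_b=x_uf_0$ with $x_u=(1-u^2)^{-1/4}$. Integrating (\ref{feq}) across the slab gives
\be
f_0=\frac{\ell(u)}{w}\,.
\ee
For $u=1$, we have $f\sim1/z$ near $z=0$, so the solution has principal Nahm poles.

To evaluate the energy, it is useful to define, for $x\ge1$,
\be
\label{Gdef}
G_u(x) \equiv 3\int_1^x\!\sqrt{y^4-1}\,dy-ux^3 = x\sqrt{x^4-1}-ux^3-2\int_1^x\frac{dy}{\sqrt{y^4-1}}\,.
\ee
Its derivative $3x^2(\sqrt{1-x^{-4}}-u)$ is negative for $x<x_u$ and positive for $x>x_u$. Therefore
\be
\label{Gmin}
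G_u(x)\ge G_u(x_u)=-\ell(u)\,,
\ee
where for $u=1$ the right side is the limit $x\to\infty$. Substituting (\ref{sol}) into (\ref{energy}) and using (\ref{feq}), we find
\be
\label{Esol}
g^2E = 3K_Nwf_0^4+4K_Nf_0^3\,G_u(x_u) = -\frac{K_N\,\ell(u)^4}{w^3}\,.
\ee

For small $u$, the field is nearly constant and $g^2E\approx K_N(3wf^4-4uf^3)$. The cubic boundary terms make the origin unstable, and the quartic bulk term stops the condensation at $f=u/w$.

\subsection{A lower bound on the energy}

We now show that no configuration has lower energy. For later use, we consider any non-negative function $H(\phi)$ such that, along every path $\phi(z)$,
\be
\label{Hcond}
|H'|\le\|\phi'\|\sqrt V\,, \qquad V\ge3K^{-1/3}H^{4/3}
\ee
for some constant $K$. By (\ref{dW}) and (\ref{iso}), one example is $H=|W|$ with $K=K_N$. We claim that for every path on an interval $[0,a]$, with no conditions at the ends,
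\be
\label{half}
S \equiv \int_0^a dz\,\big(\|\phi'\|^2+V\big)-2uH(\phi(0)) \ \ge\ -\frac{K\,\ell(u)^4}{16\,a^3}\,.
\ee

Define $f(z)\ge0$ by $H=Kf^3$, and let $f_0$ be its minimum on the interval. If $f_0=0$, the integral is at least $2\int|H'|\ge2H(\phi(0))$, so $S\ge0$. Otherwise, set $p=\sqrt{1-f_0^4/f^4}$. We complete the square, as in a Bogomolny argument, but using only a fraction $p^2$ of the potential:
\be
\label{square}
\|\phi'\|^2+V = \big(\|\phi'\|^2+p^2V\big)+\frac{f_0^4}{f^4}\,V \ \ge\ 2p\,|H'|+3Kf_0^4\,.
\ee
Here $p|H'|=3K\sqrt{f^4-f_0^4}\,|f'|$, and $f$ takes every value between $f_0$ and $f(0)$. Integrating and using (\ref{Gmin}),
\be
S \ge 3Kaf_0^4+2Kf_0^3\,G_u\big(f(0)/f_0\big) \ge K\big(3af_0^4-2\ell f_0^3\big)\,.
\ee
The last expression is smallest at $f_0=\ell/2a$, which gives (\ref{half}).

Applying (\ref{half}) with $H=|W|$ and $a=w/2$ to each half of the slab, we obtain $g^2E\ge-K_N\ell^4/w^3$. With poles, we use $a=w/2-\epsilon$ and take the limit. This matches (\ref{Esol}), so
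\be
\label{Fcl}
F_{\rm cl}=\frac{K_N\,\ell(u)^4}{g^2}\,.
\ee

For $u>0$, the minimizer is also unique. Equality requires $W>0$ at the ends and $f_0=\ell/w>0$. Equality in (\ref{square}) then requires $V=\|B\|^2=3K_Nf^4$. By section 3.2, $X_i(z)$ is conjugate to $f(z)J_i$, and $Y_i$ commutes with it and so vanishes. Equality also requires $D_zX=\pm pB$, so the conjugation is constant in the gauge $A_z=0$ and $f$ obeys (\ref{feq}). Finally, $f$ must fall from $x_uf_0$ to $f_0$ in each half, which takes the full distance $w/2$. We recover (\ref{sol}) up to a gauge transformation.\footnote{With Nahm poles, gauge transformations are trivial at the ends, and there are $N$ equivalent minima distinguished by a Wilson line in the center of $SU(N)$.}

\subsection{Quantum corrections}

At fixed $u$, the whole action is proportional to $1/g^2$, so $g^2$ counts loops. Before expanding about the condensate, we should check that there are no bosonic zero modes, which could cause infrared problems.

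The mode decomposition is the one familiar from the supersymmetric funnel \cite{CMT,Buhl}. Under the adjoint action of $J_i$, traceless matrices decompose into spins $j=1,\dots,N-1$. The fields $Y_i$ acquire a mass squared $j(j+1)f^2$. For $X_i=fJ_i+\xi_i$, define $({\cal C}\xi)_i=-i\epsilon_{ijk}[J_j,\xi_k]$. The terms quadratic in $\xi$ are
\be
\|B\|^2\big|_{\xi^2}=f^2\,\tr\,\xi_i\big(({\cal C}^2+{\cal C})\xi\big)_i\,, \qquad W\big|_{\xi^2}=\tfrac12f\,\tr\,\xi_i({\cal C}\xi)_i\,.
\ee
The operator $-{\cal C}$ is the spin-orbit coupling between spin $j$ and spin 1, so ${\cal C}$ has eigenvalues $c=-j,\ 1,\ j+1$. The modes with $c=1$ are of the form $i[\Lambda,J_i]$. They are removed in unitary gauge, where the gauge field has mass squared $j(j+1)f^2$.

A mode $y(z)$ with $c=-j$ or $c=j+1$ has quadratic energy
\be
Q=\int_0^w dz\,\big(y'^2+c(c+1)f^2y^2\big)-ucf_b\big(y(0)^2+y(w)^2\big)\,.
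\ee
From (\ref{feq}), $(f^c)''/f^c=c(c+1)f^2-c(c-1)f_0^4/f^2$, and $c(c-1)=j(j+1)$ in both cases. Writing $y=f^cv$ and integrating by parts, the boundary terms cancel and
\be
Q=\int_0^w dz\,\Big(f^{2c}v'^2+j(j+1)\frac{f_0^4}{f^2}\,y^2\Big) \ \ge\ 2f_0^2\sqrt{1-u^2}\int_0^w dz\,y^2\,.
\ee
For principal Nahm poles, the allowed modes vanish at least linearly at the ends, and $c(c+1)\ge0$ gives $Q\ge(\pi/w)^2\int y^2$ directly.

The minimum is thus non-degenerate. Ultraviolet divergences are local, so they are those of the superconformal theory with a single boundary, and they do not cause $g$ or $u$ to run. The loop expansion then corrects (\ref{Fcl}) at order $g^0$, which gives (\ref{main}).

\subsection{Other boundaries and interfaces}

Now let each side of the slab be any boundary, or any interface with a semi-infinite exterior, that has a classical description. Let $U_L(\phi)/g^2$ be the least energy of everything at $z\le0$ given the value $\phi$ of the scalars just inside the slab. We define $U_R$ similarly. If there is a pole, we make the cut at $z=\epsilon$. The problem is then to minimize
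\be
g^2E=\int_0^w dz\,\big(\|\phi'\|^2+V\big)+U_L(\phi(0))+U_R(\phi(w))\,.
\ee
Suppose that
\be
\label{BPS}
U_L\ge-2|W(X^L)|\,, \qquad U_R\ge-2|W(X^R)|\,,
\ee
where $X^L$ and $X^R$ are triplets of scalars, possibly related by an $SO(6)$ rotation. Since (\ref{half}) treats the two halves independently, it applies with $u=1$ and gives $F_{\rm cl}\le K_N\varpi^4/g^2$. This is (\ref{sharp}), and section 4.1 shows that it is attained.

Condition (\ref{BPS}) clearly holds for (\ref{bc}). It also holds for the Lagrangian half-BPS boundaries and interfaces of \cite{GW1} that preserve the supersymmetry of the D3-D5-NS5 system. In these theories, $X_i$ and $A_z$ form a three-dimensional hypermultiplet whose moment map is $D_zX_i+B_i$ plus localized terms (see section 2.3 of \cite{GW1}). The potential energy is the square of this moment map plus other non-negative terms. The exterior and the localized fields therefore contribute non-negatively. Inside the slab, expanding $\|X'+B\|^2=\|X'\|^2+\|B\|^2+2W'$ leaves the surface term $-2W$ at $z=0$. Hence $U_L\ge-2W$, and likewise on the right with either orientation.

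As an example, take a $U(N+k)$ layer inside the $U(N)$ theory, bounded by a D5 interface and its mirror image. These impose a principal Nahm pole in a $k\times k$ block. Placing our $u=1$ solution in that block, and using (\ref{sharp}) for the full layer, we obtain
\be
\label{layerweak}
\frac{K_k\,\varpi^4}{g^2}\le F_{\rm cl}\le\frac{K_{N+k}\,\varpi^4}{g^2}\,.
\ee
For $k\ge2$, the enhancement is therefore present in the layered geometry of \cite{MSV} as well, with $F$ defined by the infimum of the energy.

\subsection{Comparison with the displacement operator}

The displacement operator is the boundary value of $T_{zz}$. Its norm is defined on a half-space by $\langle D(x)D(0)\rangle=C_D/|x|^8$. For a single boundary (\ref{bc}) with $u<1$, the part of the energy that involves only $X$ can be written as
\be
\int_0^\infty\! dz\,\big(\|X'\|^2+\|B\|^2\big)-2uW(0)=\int_0^\infty\! dz\,\Big(u\|X'+B\|^2+(1-u)\big(\|X'\|^2+\|B\|^2\big)\Big)\,.
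\ee
This is non-negative, and the conformal vacuum has no condensate. With canonically normalized fields, all bulk and boundary interactions vanish as $g\to0$, so $C_D$ approaches its free value.

The free values are $1/2\pi^4$ for a scalar, $3/\pi^4$ for a Dirac fermion and $6/\pi^4$ for a Maxwell field (see e.g.\ \cite{Miao2}). The mixed conditions on the gauge field and fermions are related to the standard ones by duality and chiral rotations, which preserve the stress tensor. With six scalars, the equivalent of two Dirac fermions and one vector per generator, we get
\be
C_D\to\frac{15(N^2-1)}{\pi^4}\,, \qquad \frac{F}{C_D}\approx\frac{\pi^4N\,\ell(u)^4}{180\,g^2}\,.
\ee
The ratio diverges as $g\to0$ for every $0<u<1$, contradicting (\ref{miao}). The violation occurs because $C_D$ only probes small fluctuations about the half-space vacuum, while the slab vacuum lies at a distance of order $1/g$ in the canonically normalized fields.

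\section{Layered theories at strong coupling}

We now return to the $U(N+k)$ layer, with $1\ll\lambda\ll N$ and $k\ll N$. The interfaces are described by a probe D5-brane in $AdS_5\times S^5$, which wraps an equatorial $S^2$ carrying $k$ units of flux \cite{KR,DK}.

\subsection{Probe brane equations}

At temperature $T$, the five-dimensional metric is
\be
ds^2=\frac{L^2}{\zeta^2}\Big(-h\,dt^2+dx_1^2+dx_2^2+dz^2+\frac{d\zeta^2}{h}\Big)\,, \qquad h=1-(\pi T\zeta)^4\,.
\ee
We choose the four-form potential to be regular at the horizon. The Born-Infeld and Wess-Zumino terms then give the free energy per unit area of a profile $\zeta(z)$ as \cite{DK}
\be
\label{probe}
{\cal G}=\tau\int\frac{dz}{\zeta^4}\Big(\sqrt{1+\nu^2}\sqrt{h+\zeta'^2}-\nu h\Big)\,, \qquad \tau=\frac{N\sqrt\lambda}{2\pi^3}\,, \qquad \nu=\frac{\pi k}{\sqrt\lambda}\,.
\ee
The conserved quantity associated with translations in $z$ is
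\be
\label{Pi}
\Pi=\frac{h}{\zeta^4}\bigg(\frac{\sqrt{1+\nu^2}}{\sqrt{h+\zeta'^2}}-\nu\bigg)\,,
\ee
and on solutions $d{\cal G}/dw=\tau\Pi$.

\subsection{Energy density}

At $T=0$, we have $3F=\tau\Pi w^4$. A connected brane turning around at $\zeta_0$ has $\Pi\zeta_0^4=\sqrt{1+\nu^2}-\nu$. Defining
\be
s=\frac{\nu}{\sqrt{1+\nu^2}}\,, \qquad y=\frac{\zeta}{\zeta_0}\,, \qquad \sigma=s+(1-s)y^4\,,
\ee
equation (\ref{Pi}) becomes $|dz/d\zeta|=\sigma/\sqrt{1-\sigma^2}$. Integrating this to find $w/\zeta_0$, we obtain
\be
F=\frac{\tau\sqrt{1+\nu^2}}{3(1-s)}\bigg(2\int_0^1\frac{\sigma\,dy}{\sqrt{(1+\sigma)(1-y^4)}}\bigg)^4\,.
\ee
For large $\nu$, we have $1-s\approx1/2\nu^2$ and $\sigma=1+O(\nu^{-2})$ uniformly in $y$. Therefore
\be
\label{Fstrong}
F=\frac{\varpi^4k^3}{12\,g^2}\Big(1+O(\lambda/k^2)\Big)\,.
\ee
At large $k$, this equals the value $K_k\varpi^4/g^2$ for the corresponding weak coupling solution. Similar agreement at small $\lambda/k^2$ is known for a single supersymmetric interface \cite{NTY}. Here it provides an independent check of the coefficient in (\ref{main}).

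At strong coupling $F_\beta=\pi^2N^2/8$ \cite{HM}, so
\be
\label{ratiostrong}
\frac{F}{F_\beta}\approx\frac{2\varpi^4}{3\pi^2}\,\frac{k^3}{\lambda N}\,.
\ee
This is large for $(\lambda N)^{1/3}\ll k\ll N$, a range in which $\nu$ is automatically large.

A large ratio is consistent with the probe approximation because the brane stays close to the boundary, with $\zeta_0\approx w/\nu\varpi$. At that depth, the stress tensor of the layer changes the metric by a relative amount $(F/F_\beta)(\pi\zeta_0/w)^4\sim\lambda/kN\ll1$.

\subsection{Comparison with the thin wall model}

In \cite{MSV}, the layer and the exterior have AdS lengths $L_1>L_2$, and the wall tension is proportional to $1/L_2-1/L_1+2e/L_1$. For $d=4$ and small $e$, the formulas of that paper for the energy and for the angle $\theta_1$ of an isolated wall reduce to
\be
\label{thin}
\frac{F}{F_\beta}\approx\frac{\varpi^4}{4\pi^4}\,\frac{(1-L_2/L_1)^2}{e}\,, \qquad 1+\sin\theta_1\approx\frac{2e}{1-L_2/L_1}\,.
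\ee

We can fix both parameters using only a single interface. The central charge is proportional to $L^3$, so $1-L_2/L_1\approx2k/3N$. An isolated D5-brane has $\sin\theta_1=-s$. The second relation in (\ref{thin}) then gives
\be
e=\frac{\lambda}{6\pi^2kN}\,.
\ee
With these values, the first relation in (\ref{thin}) is exactly (\ref{ratiostrong}). The near-critical tension assumed in \cite{MSV} thus arises in string theory without tuning, because a D5-brane with large flux is nearly a stack of BPS D3-branes.

\subsection{Transition temperature}

At finite temperature, the connected brane competes with a pair of branes entering the horizon. To compare them at large $\nu$, we set
\be
\zeta=\frac{1}{\nu f}\,, \qquad \pi T=\sqrt\nu\,m\,, \qquad \Pi=\nu^3P\,, \qquad {\cal A}=\tau\nu^3=\frac{k^3}{2g^2}\,,
\ee
and hold $f$, $m$ and $P$ fixed. Equations (\ref{Pi}) and (\ref{probe}) become
\be
\label{scaled}
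f'^2=f^4+m^4-2P\,, \qquad {\cal G}=\frac{\cal A}{2}\int dz\,\big(f'^2+f^4+m^4\big)={\cal A}\int dz\,\big(f'^2+P\big)\,.
\ee
The horizon is at $f=m/\sqrt\nu\to0$. The expansion fails for $f$ of this order, but that region contributes to $w$ and ${\cal G}$ only at relative order $\nu^{-1/2}$. With a cutoff $f<\Lambda$, we subtract the common divergence $\frac23{\cal A}\Lambda^3$ and use
\be
\int_1^\Lambda\!\sqrt{x^4-1}\,dx\approx\frac{\Lambda^3-\varpi}{3}\,, \quad \int_0^\Lambda\!\sqrt{x^4+1}\,dx\approx\frac{\Lambda^3+\sqrt2\,\varpi}{3}\,, \quad \int_0^\infty\!\frac{dx}{\sqrt{x^4+1}}=\frac{\varpi}{\sqrt2}\,.
\ee

Branes that enter the horizon have $P=0$, by (\ref{Pi}). They avoid each other when $mw>\sqrt2\,\varpi$, and have
\be
{\cal G}_{\rm disc}=\frac{2\sqrt2}{3}\,\varpi{\cal A}\,m^3\,.
\ee
Connected branes with $2P>m^4$ turn around at $f_0=(2P-m^4)^{1/4}=\varpi/w$, and have
\be
{\cal G}_{\rm conn}={\cal A}\Big(\frac{m^4w}{2}-\frac{\varpi^4}{6w^3}\Big)\,.
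\ee
Connected branes with $0<2P<m^4$ turn around near the horizon. Writing $\mu^4=m^4-2P$, they have $w=\sqrt2\,\varpi/\mu$ and ${\cal G}=\varpi{\cal A}(\mu^3/3+m^4/\mu)/\sqrt2$. This exceeds ${\cal G}_{\rm disc}$, so they never dominate.

In terms of $t=mw/(\sqrt2\,\varpi)$, the condition ${\cal G}_{\rm conn}={\cal G}_{\rm disc}$ is
\be
12t^4-16t^3-1=(2t^2-2t-1)(6t^2-2t+1)=0\,.
\ee
The only positive root is $t=(1+\sqrt3)/2$, which lies in the range $t>1$ where both solutions exist. At large $\nu$, the transition between these embeddings is therefore at
\be
T_c\approx\frac{(1+\sqrt3)\,\varpi}{\sqrt2\,\pi\,w}\Big(\frac{\pi k}{\sqrt\lambda}\Big)^{1/2}\,.
\ee

This is much larger than $1/w$, as anticipated in \cite{MSV}. It also exceeds the scale $(F/F_\beta)^{1/4}/w$ suggested there, by a factor of order $(N/k)^{1/4}$. The reason is that only the additional degrees of freedom in the layer, of order $Nk$ in number, are released at the transition.

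\section{Discussion}

We have found that a static, Poincar\'e invariant vacuum of a four-dimensional CFT on a slab can have a negative energy density that is arbitrarily large compared with both the central charge and the displacement norm. The mechanism is a classical condensate whose potential energy exceeds its gradient energy, making $T_{zz}$ negative. The condensate also gives masses to the fields in the slab. This accounts, in our examples, for the missing infrared region of the dual geometries in \cite{MSV}.

Our results have some limitations. We have not computed the $O(g^0)$ term in (\ref{main}). The upper bounds apply to the classical energy, so they do not exclude a sequence of interfaces whose quantum corrections grow without bound at fixed $g$. Whether $F$ is bounded in the exact theory remains open.

We have also not shown that the layered solution of section 5 is the ground state, and we do not expect that it is. Since (\ref{Fstrong}) grows as $k^3$, it should be favorable for more D3-branes to join the condensate, up to the limit allowed by (\ref{layerweak}). This could only lower the energy further. The temperature $T_c$ refers to the transition at fixed flux $k$, among branes wrapping an equatorial $S^2$. No such question arises for the boundaries (\ref{bc}), where we have found the global minimum.

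It would be interesting to look for the same effect in three-dimensional Chern-Simons-matter theories, and to learn whether these states can support the wormholes of \cite{MVR} once gravity is made dynamical.

\appendix

\section{A bound for general interfaces}

Here we drop the condition (\ref{BPS}). We assume only that each interface is stable by itself, meaning that with our theory filling a half-space, the classical energy is non-negative.

Define
\be
\rho(\phi)=\inf\int\sqrt V\,\|d\phi\|\,,
\ee
where the infimum is over paths from $\phi$ to any set of six commuting matrices. By traversing such a path with speed $\|\phi'\|$ close to $\sqrt V$ and then remaining at its end, we obtain a half-space configuration with $\int(\|\phi'\|^2+V)$ arbitrarily close to $2\rho(\phi)$. Stability therefore implies $U_{L,R}\ge-2\rho$.

By the triangle inequality, $H=\rho$ satisfies the first condition in (\ref{Hcond}). We will show that
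\be
\label{rhobound}
\rho\le C_0\sqrt{K_N}\,V^{3/4}\,, \qquad C_0=5\times10^4\,.
\ee
This is the second condition with $K=27C_0^4K_N^2$. Equation (\ref{half}) with $u=1$ then gives
\be
F_{\rm cl}\le\frac{27\,C_0^4\,\varpi^4K_N^2}{g^2}\,,
\ee
which is the bound quoted in the introduction. We do not expect the constant or the power of $N$ to be optimal.

To prove (\ref{rhobound}), we construct a path by clustering eigenvalues, a standard device for almost commuting matrices (see e.g.\ \cite{PS}). Suppose that $\phi_1,\dots,\phi_{r-1}$ already commute with all six matrices, and that the potential has the value $V>0$. Let $\delta=V^{1/4}$, and divide the eigenvalues of $\phi_r$ into clusters by cutting at every gap larger than $\delta$. Write $\phi=\phi^\parallel+\phi^\perp$ for the parts that are block diagonal and off-diagonal with respect to these clusters. Then
\be
\|\phi^\perp\|^2\le\delta^{-2}\sum_J\|[\phi_r,\phi_J]\|^2\le V^{1/2}\,.
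\ee

We first follow $\phi^\parallel+t\phi^\perp$ from $t=1$ to $t=0$, a path of length at most $V^{1/4}$. The collection of commutators has the form $M_0+tM_1+t^2M_2$, where $M_0$ is block diagonal, $M_1$ is off-diagonal, and $\|M_2\|^2\le2\|\phi^\perp\|^4\le2V$. Since $M_0$ and $M_1$ are orthogonal,
\be
\|M_0+tM_1+t^2M_2\|\le\|M_0+M_1\|+\|M_2\|\le\sqrt V+2\|M_2\|\le4\sqrt V\,.
\ee

We then move each eigenvalue of $\phi_r$ linearly to the mean of its cluster. All matrices are now block diagonal, so the commutators with $\phi_r$ shrink linearly to zero and the others are unchanged. A cluster of $n$ eigenvalues has
\be
\sum_a(x_a-\bar x)^2=\frac1n\sum_{a<b}(x_a-x_b)^2\le\delta^2K_n\,,
\ee
and the $K_n$ sum to at most $K_N$. This second path therefore has length at most $\sqrt{K_N}\,V^{1/4}$.

Both steps preserve commutativity with $\phi_1,\dots,\phi_{r-1}$, since these matrices commute with the spectral projectors of $\phi_r$. At the end, $\phi_r$ also commutes with all six matrices. The two steps contribute at most $4(1+\sqrt{K_N})V^{3/4}$ to $\rho$, and increase $V^{3/4}$ by at most a factor of 8. After repeating them for $r=1,\dots,5$, all the matrices commute, so
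\be
\rho\le4\,(1+8+8^2+8^3+8^4)\,(1+\sqrt{K_N})\,V^{3/4}\,.
\ee
Since $K_N\ge1/2$, this implies (\ref{rhobound}).

\end{document}
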